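\documentclass[oneside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title{A short proof of the occupation time limit theorems for Poisson
and equilibrium finite variance branching systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mi\l{}o\'s proved that in dimensions $\alpha<d<2\alpha$ the occupation time
fluctuations of a critical finite variance branching system with
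$\alpha$-stable motion converge to a sub-fractional Brownian motion under the
Poisson initial condition, and to a fractional Brownian motion in equilibrium.
We give a short proof of both functional limit theorems under the original
hypotheses. One estimate of the characteristic functional, which depends on
two supremum bounds and is uniform in the age of the system, yields tightness
and the Gaussian limit in both cases.
\end{abstract}

AMS subject classification: primary 60F17; secondary 60J80, 60G15\\

Key words: Branching particle system; Occupation time; Functional central
limit theorem; Characteristic functional; Equilibrium; Fractional and
sub-fractional Brownian motion.

\section{Introduction}

Let particles in $\R^d$ move independently according to the symmetric
$\alpha$-stable L\'evy process, $0<\alpha\le2$. After an exponential time with
parameter $V>0$ a particle is replaced, at its current position, by a random
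number of offspring, which then behave in the same way. For
$\alpha<d<2\alpha$, Mi\l{}o\'s \cite{Mi} found the functional limit of the
occupation time fluctuations of this system, both for the Poisson and for the
equilibrium initial state. His work extends the theorem of Bojdecki, Gorostiza
and Talarczyk \cite{BGT2} on binary branching with the Poisson initial state.
The purpose of this paper is to derive both of his theorems from one short
argument.

\subsection{Branching law}

Let $F$ be the generating function of the number of offspring. As in
\cite{Mi}, the only assumptions are
\[
F'(1)=1,\qquad M:=F''(1)<\infty .
\]
In particular no third moment is available.

\subsection{Equilibrium distribution}

Let $N^{Poiss}_t$ be the point measure of the particles alive at time $t$ when
the initial state is a Poisson field whose intensity is the Lebesgue measure
$\lambda$. The equilibrium $N_{eq}$ is the limit in law of $N^{Poiss}_t$ as
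$t\to\infty$, for the vague topology (see \cite{GW2} and
Remark~\ref{rem:exist}). We write $N^{eq}_t$ for the system with initial state
$N_{eq}$. No property of $N_{eq}$ other than this definition will be assumed.

It is convenient to regard the two systems as members of one family, indexed by
their age $L\in[0,\infty]$ at time $0$:
\[
N^L_t=N^{Poiss}_{L+t}\quad(L<\infty),\qquad N^\infty_t=N^{eq}_t .
\]
For finite $L$, this is the system started from the Poisson field at time $-L$.

\subsection{General concepts and notation}

Throughout the paper $\alpha<d<2\alpha$, and
\[
h=3-d/\alpha\in(1,2),\qquad F_T=T^{h/2}.
\]
The motion has semigroup $\T_t\varphi=p_t*\varphi$, where
$\widehat p_t(z)=e^{-t|z|^\alpha}$. The density $p_1$ is continuous and
symmetric, and
\begin{equation}\label{eq:p}
p_t(x)=t^{h-3}p_1(t^{-1/\alpha}x),\qquad
p_1(x)\le p_1(0)=\frac{\Gamma(3-h)}{2^{d-1}\pi^{d/2}\alpha\Gamma(d/2)} .
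\end{equation}
We put
\begin{equation}\label{eq:K}
K=\frac{Vp_1(0)}{(2-h)h(h-1)}
=\frac{V\Gamma(2-h)}{2^{d-1}\pi^{d/2}\alpha\Gamma(d/2)h(h-1)} .
\end{equation}

Let $(N^{x,s}_r)_{r\ge s}$ be the family of a single particle placed at $x$ at
time $s$. Its mean size is $1$ and its genealogy is independent of the motion,
so
\begin{equation}\label{eq:mean}
\E\pair{N^{x,s}_r}{\varphi}=\T_{r-s}\varphi(x).
\end{equation}
Hence $\E N^{Poiss}_t=\lambda$. Fatou's lemma gives $\E N_{eq}\le\lambda$, and
therefore $\E N^L_t\le\lambda$ for all $L$ and $t$.

The occupation time fluctuation process of a system $N$ is
\begin{equation}\label{eq:X}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\E N_s)\,ds,\qquad t\ge0 .
\end{equation}
Its paths are continuous in the space $\Sw'(\R^d)$ of tempered distributions,
because $\int_0^t\langle N_s,(1+|\cdot|)^{-d-1}\rangle\,ds$ has finite mean.
The limits involve the covariances of sub-fractional and fractional Brownian
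motion, which are respectively
\[
C_h(s,t)=s^h+t^h-\tfrac12\left[(s+t)^h+|s-t|^h\right],\qquad
c_h(s,t)=\tfrac12\left[s^h+t^h-|s-t|^h\right].
\]

\subsection{Convergence criterion}\label{sub:criterion}

We use Mitoma's theorem \cite[Theorems 3.1 and 5.3]{M}. Suppose that continuous
$\Sw'(\R^d)$-valued processes $X_T$ on $[0,\tau]$ satisfy:
\begin{enumerate}
\item[(i)] for each $\varphi\in\Sw(\R^d)$ the real processes
$\pair{X_T}{\varphi}$ are tight in $C[0,\tau]$;
\item[(ii)] for each finite choice of $t_j\in[0,\tau]$ and
$\varphi_j\in\Sw(\R^d)$ the vector $(\pair{X_T(t_j)}{\varphi_j})_j$ converges
in law as $T\to\infty$.
\end{enumerate}
Then $X_T$ converges in law in $C([0,\tau],\Sw'(\R^d))$ to the process whose
finite-dimensional distributions are the limits in (ii). Since $X_T(0)=0$ and
$h>1$, Kolmogorov's criterion \cite[Theorem 12.3]{B} shows that (i) follows from
\begin{equation}\label{eq:kolm}
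\E\pair{X_T(t)-X_T(s)}{\varphi}^2\le C_\varphi|t-s|^h ,
\end{equation}
with $C_\varphi$ independent of $T$, $s$ and $t$.

\section{Convergence theorems}

The following two statements are Theorems 2.1 and 2.2 of \cite{Mi}.

\begin{thm}\label{thm:poiss}
Let $\alpha<d<2\alpha$ and take $N=N^{Poiss}$ in \eqref{eq:X}. For every
$\tau>0$, as $T\to\infty$, the process $X_T$ converges in law in
$C([0,\tau],\Sw'(\R^d))$ to the centered Gaussian process $X$ with
\[
\operatorname{Cov}\left(\pair{X(s)}{\varphi},\pair{X(t)}{\psi}\right)
=KM\pair{\lambda}{\varphi}\pair{\lambda}{\psi}C_h(s,t),
\qquad\varphi,\psi\in\Sw(\R^d).
\]
\end{thm}

\begin{thm}\label{thm:eq}
Let $\alpha<d<2\alpha$ and take $N=N^{eq}$ in \eqref{eq:X}. For every
$\tau>0$, as $T\to\infty$, the process $X_T$ converges in law in
$C([0,\tau],\Sw'(\R^d))$ to the centered Gaussian process $X$ with
\[
\operatorname{Cov}\left(\pair{X(s)}{\varphi},\pair{X(t)}{\psi}\right)
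=KM\pair{\lambda}{\varphi}\pair{\lambda}{\psi}c_h(s,t),
\qquad\varphi,\psi\in\Sw(\R^d).
\]
\end{thm}

\begin{rem}
The proof in \cite{Mi} applies the space-time method to Laplace functionals.
For the Poisson case it relies on estimates from \cite{BGT2}, and for tightness
also on explicit covariance formulas. For the equilibrium it introduces a
second nonlinear equation and treats four further terms, three of them by
Fourier analysis. Here all the error estimates are replaced by
Lemma~\ref{lem:main}, which also supplies the moment bound for tightness. The
second equation, the Fourier estimates and the space-time method are not needed.
\end{rem}

\begin{rem}
Other approaches are known for binary branching. Birkner and Z\"ahle \cite{BZ}
use martingales for random walks on $\mathbb Z^d$; in the intermediate
dimension their equilibrium case requires a separate spatial limit theorem for
the initial state. The paper \cite{BGT6} uses third moments and Lyapunov's
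theorem for $d=1$ and a class of initial states which excludes the equilibrium.
In \cite{Mi2} infinitely divisible initial states are treated in a unified way,
but for the equilibrium one step is referred back to the techniques of
\cite{Mi}. We do not know of an earlier proof of Theorem~\ref{thm:eq} in full
generality other than that of \cite{Mi}.
\end{rem}

\begin{rem}
Several ingredients below come from earlier work. The Laplace versions of
Lemma~\ref{lem:eq}, and of Lemma~\ref{lem:char} for $L=0$, are in
\cite{BGT2,Mi} (see also \cite{GW1}). So are the plan of comparing the
nonlinear equation with its linear part and the tightness criterion
\eqref{eq:kolm}. Viewing the equilibrium as a system started at time $-\infty$
is standard; compare the heuristic formula (1.7) of \cite{BZ}. Computing limit
covariances from the scaling of $p_t$ is done in \cite{BGT6}. The symmetry of
$\T_t$ is used in \cite{Mi} to prepare a Fourier computation. Our contribution
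is the observation that this symmetry and one supremum bound already control
the nonlinear error, for all $L$ and for test functions of arbitrary sign.
\end{rem}

\section{Proofs}

We express the characteristic function of an occupation time through the
solution $v$ of a nonlinear equation. The limit is Gaussian because $v$ can be
replaced by the solution of the linear part of this equation. To bound the
error we move a potential operator from one factor of a product to the other,
where it can be estimated uniformly. We begin with the notation and the facts
needed for this.

For complex $v$ with $|1-v|\le1$ let $G(v)=F(1-v)-1+v$. Put $\kappa=VM/2$.

\begin{fact}\label{fact:G}
There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\[
|G(v)|\le\tfrac M2|v|^2,\qquad
\left|G(v)-\tfrac M2v^2\right|\le\omega(|v|)\,|v|^2 .
\]
\end{fact}

\begin{proof}
The power series of $F''$ has nonnegative coefficients with sum $M$. So $F''$
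is continuous and bounded by $M$ on the closed unit disc. Both claims follow
from Taylor's formula $G(v)=v^2\int_0^1(1-t)F''(1-tv)\,dt$.
\end{proof}

Fix $L\in[0,\infty]$ and let $D=\R^d\times(-L,\infty)$. Integrals over $D$ are
taken with respect to $dx\,ds$. For a function $g$ of $(x,s)$ we write
$g_s=g(\cdot,s)$ and define
\[
\U g(x,s)=\int_s^\infty\T_{r-s}g_r(x)\,dr,\qquad
\U^*g(x,s)=\int_{-L}^s\T_{s-r}g_r(x)\,dr .
\]
Since $p_t$ is symmetric, Fubini's theorem gives
\begin{equation}\label{eq:dual}
\int_D g\;\U\tilde g=\int_D\tilde g\;\U^*g
\end{equation}
whenever $g,\tilde g\ge0$ or the integrals converge absolutely.

By a \emph{test function} we mean a real Borel function $f$ on $\R^d\times\R$
such that
\begin{equation}\label{eq:test}
|f(x,s)|\le\phi(x)\one_I(s),
\end{equation}
where $\|\phi\|:=\|\phi\|_1+\|\phi\|_\infty<\infty$ and $I\subset[0,\infty)$
is an interval of finite length $\ell$. For such $f$ we have, on $D$,
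\begin{equation}\label{eq:kernel}
\U^*\U f(x,s)=\int_{-L}^s\int_\rho^\infty\T_{s+u-2\rho}f_u(x)\,du\,d\rho
=\frac12\int_0^\infty\int_{|s-u|}^{s+u+2L}\T_rf_u(x)\,dr\,du ,
\end{equation}
by the substitution $r=s+u-2\rho$. All our estimates are in terms of three
numbers:
\[
m=\int_D|f|,\qquad a=\sup_D\,\U|f|,\qquad b=\sup_D\,\U^*\U|f| .
\]

\begin{fact}\label{fact:mab}
There is a constant $C$, depending only on $d$ and $\alpha$, such that
\eqref{eq:test} implies
\[
m\le\|\phi\|\,\ell,\qquad a\le C\|\phi\|\min(1,\ell),\qquad
b\le C\|\phi\|\,\ell^{h-1}.
\]
\end{fact}

\begin{proof}
The first bound is clear. By \eqref{eq:p},
$\T_r\phi\le C\|\phi\|\min(1,r^{h-3})$. As $h<2$, the right-hand side is
integrable over $(0,\infty)$, and the second bound follows. Applying
\eqref{eq:kernel} to $|f|$ and using $1<h<2$, we get
\[
b\le C\|\phi\|\sup_s\int_I|s-u|^{h-2}\,du\le C'\|\phi\|\,\ell^{h-1}.\qedhere
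\]
\end{proof}

With a test function $f$ we associate the functions $n=\U f$, $\bar n=\U|f|$
and
\[
v(x,s)=1-\E\exp\left\{-i\int_s^\infty\pair{N^{x,s}_r}{f_r}dr\right\},
\qquad R=ifv+VG(v).
\]
They are defined on all of $\R^d\times\R$, do not depend on $L$, and vanish
after time $\sup I$. Clearly $|1-v|\le1$. From $|1-e^{-iy}|\le|y|$ and
\eqref{eq:mean} we obtain
\begin{equation}\label{eq:vn}
|v|\le\bar n .
\end{equation}

\begin{lem}\label{lem:eq}
We have $v=in-\U R$.
\end{lem}

\begin{proof}
Let $\eta$ be the stable process started from $x$ at time $s$. Put
$\gamma=V+if$ and $Z(u,r)=\exp\{-\int_u^r\gamma(\eta_t,t)\,dt\}$. Conditioning
on the time and place of the first branching gives
\[
1-v(x,s)=\E\int_s^\infty Z(s,r)\,VF\bigl(1-v(\eta_r,r)\bigr)\,dr .
\]
We subtract this from the identity
$1=\int_s^\infty Z(s,r)\gamma(\eta_r,r)\,dr$ and find
\begin{equation}\label{eq:first}
v(x,s)=\E\int_s^\infty Z(s,r)\,q(\eta_r,r)\,dr,\qquad q=if+Vv-VG(v).
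\end{equation}
The function $q$ is bounded and vanishes after time $\sup I$. Insert
\[
Z(s,r)=1-\int_s^r\gamma(\eta_u,u)Z(u,r)\,du
\]
into \eqref{eq:first} and interchange the integrals. The Markov property at
time $u$ and \eqref{eq:first} itself then give $v=\U q-\U(\gamma v)$. Finally,
$q-\gamma v=if-R$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:main}
For every test function and every $L\in[0,\infty]$,
\begin{align}
\int_D|R|&\le m(a+\kappa b),\label{eq:R1}\\
\int_D\left|R+\kappa n^2\right|
&\le ma+mb\left[V\omega(a)+2\kappa(a+\kappa b)\right].\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:vn} and \eqref{eq:dual},
\[
\int_D|fv|\le ma,\qquad
\int_D|v|^2\le\int_D\bar n\;\U|f|=\int_D|f|\;\U^*\bar n\le mb .
\]
Together with Fact~\ref{fact:G} this proves \eqref{eq:R1}. Next,
\[
R+\kappa n^2=ifv+V\left(G(v)-\tfrac M2v^2\right)+\kappa(v+in)(v-in).
\]
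The first two terms contribute at most $ma+V\omega(a)mb$. In the third we have
$|v+in|\le2\bar n$ and, by Lemma~\ref{lem:eq}, $|v-in|\le\U|R|$. Using
\eqref{eq:dual} again,
\[
\int_D|v+in|\,|v-in|\le2\int_D\bar n\;\U|R|=2\int_D|R|\;\U^*\bar n
\le2b\int_D|R| .
\]
Now \eqref{eq:R2} follows from \eqref{eq:R1}.
\end{proof}

The function $R$ determines the law of the integrable random variable
\[
Y(f)=\int_0^\infty\pair{N^L_s-\lambda}{f_s}ds .
\]

\begin{lem}\label{lem:char}
For every test function and every $L\in[0,\infty]$,
\begin{equation}\label{eq:char}
\E e^{-iY(f)}=\exp\int_DR .
\end{equation}
\end{lem}

\begin{proof}
Note that $\int|v(x,s)|\,dx\le m$ for all $s$, by \eqref{eq:vn}. Let first
$L<\infty$. The particles present at time $-L$ form a Poisson field and have
independent families, so
\[
\E\exp\left\{-i\int_0^\infty\pair{N^L_s}{f_s}ds\right\}
=\exp\left\{-\int_{\R^d}v(x,-L)\,dx\right\}.
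\]
By Lemma~\ref{lem:eq} and the invariance of $\lambda$ under $\T_t$, the last
exponent equals $-i\int_Df+\int_DR$. This is \eqref{eq:char}.

For any $L\in[0,\infty]$, conditioning on $N_0^L$ gives
\[
\E e^{-iY(f)}=\exp\left\{i\int_Df\right\}\,
\E\prod_{x\in N^L_0}\bigl(1-v(x,0)\bigr),
\]
and the first factor does not depend on $L$. By Fact~\ref{fact:app} in the
Appendix, the left-hand side of \eqref{eq:char} is therefore continuous at
$L=\infty$. So is the right-hand side, since $R$ is integrable over
$\R^d\times\R$ by \eqref{eq:R1}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:poiss} and \ref{thm:eq}}

We take $L=0$ for Theorem~\ref{thm:poiss} and $L=\infty$ for
Theorem~\ref{thm:eq}, and verify the conditions of Section~\ref{sub:criterion}.

\subsubsection{Tightness}

Let $\varphi\in\Sw(\R^d)$, $0\le s<t$ and
$f(x,u)=F_T^{-1}\varphi(x)\one_{[Ts,Tt]}(u)$. We apply Fact~\ref{fact:mab} with
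$\ell=T(t-s)$. Since $\min(1,\ell)\le\ell^{h-1}$,
\[
B:=m(a+\kappa b)\le C_\varphi F_T^{-2}\ell^h=C_\varphi(t-s)^h .
\]
Replacing $f$ by $\theta f$, $\theta\in\R$, multiplies $B$ by $\theta^2$. If
$|e^z|\le1$ then $|1-e^z|\le|z|$. Hence \eqref{eq:char} and \eqref{eq:R1} give
\[
\bigl|1-\E e^{-i\theta Y(f)}\bigr|\le B\theta^2,\qquad\theta\in\R .
\]
Differentiating at $\theta=0$ we get $\E Y(f)=0$. Thus centering by $\lambda$
agrees with the centering in \eqref{eq:X}, and
$Y(f)=\pair{X_T(t)-X_T(s)}{\varphi}$. By Fatou's lemma,
\[
\E Y(f)^2\le\liminf_{\theta\to0}2\theta^{-2}\,
\E\bigl(1-\cos\theta Y(f)\bigr)\le2B ,
\]
which proves \eqref{eq:kolm}.

\subsubsection{The characteristic functional}

Fix finitely many $t_j\in[0,\tau]$ and real $\varphi_j\in\Sw(\R^d)$, and let
\[
f(x,s)=F_T^{-1}\sum_j\varphi_j(x)\one_{[0,Tt_j]}(s),\qquad\text{so that}\qquad
Y(f)=\sum_j\pair{X_T(t_j)}{\varphi_j}.
\]
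Fact~\ref{fact:mab}, with $\phi=F_T^{-1}\sum_j|\varphi_j|$ and $\ell=T\tau$,
gives
\[
m=O(T^{1-h/2}),\qquad a=O(T^{-h/2}),\qquad b=O(T^{h/2-1}).
\]
Because $1<h<2$, the quantities $a$, $b$ and $ma$ tend to $0$, while $mb$ stays
bounded. So the right-hand side of \eqref{eq:R2} tends to $0$, and
Lemma~\ref{lem:char} yields
\begin{equation}\label{eq:gauss}
\E\exp\Bigl\{-i\sum_j\pair{X_T(t_j)}{\varphi_j}\Bigr\}
=\exp\left\{-\kappa\int_Dn^2+o(1)\right\}.
\end{equation}

\subsubsection{Limit of the quadratic term}

By \eqref{eq:dual}, $\int_Dn^2=\int_Df\;\U^*\U f$. We use \eqref{eq:kernel} and
rescale the three time variables by $T$. This leaves $L\in\{0,\infty\}$
unchanged, so
\[
\int_Dn^2=\frac12\sum_{j,k}\int_0^{t_j}\int_0^{t_k}\int_{|s-u|}^{s+u+2L}
T^{3-h}\pair{\lambda}{\varphi_j\,\T_{Tr}\varphi_k}dr\,du\,ds .
\]
By \eqref{eq:p}, the kernel $T^{3-h}p_{Tr}(x)=r^{h-3}p_1((Tr)^{-1/\alpha}x)$ is
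at most $r^{h-3}p_1(0)$ and tends to this value as $T\to\infty$. Dominated
convergence gives
\[
\int_Dn^2\to\frac{p_1(0)}2\sum_{j,k}
\pair{\lambda}{\varphi_j}\pair{\lambda}{\varphi_k}J_L(t_j,t_k),
\]
where
\begin{align*}
J_L(t,t')&=\int_0^t\int_0^{t'}\int_{|s-u|}^{s+u+2L}r^{h-3}\,dr\,du\,ds\\
&=\frac1{2-h}\int_0^t\int_0^{t'}
\left(|s-u|^{h-2}-\one_{\{L=0\}}(s+u)^{h-2}\right)du\,ds<\infty .
\end{align*}
The double integrals of $|s-u|^{h-2}$ and $(s+u)^{h-2}$ are respectively
\[
\frac{t^h+(t')^h-|t-t'|^h}{h(h-1)}\qquad\text{and}\qquad
\frac{(t+t')^h-t^h-(t')^h}{h(h-1)} .
\]
Therefore $(2-h)h(h-1)J_L=2Q$, where $Q=C_h$ for $L=0$ and $Q=c_h$ for
$L=\infty$. Recalling \eqref{eq:K} and $\kappa=VM/2$, we conclude that
\eqref{eq:gauss} converges to
\[
\exp\Bigl\{-\frac{KM}2\sum_{j,k}
\pair{\lambda}{\varphi_j}\pair{\lambda}{\varphi_k}Q(t_j,t_k)\Bigr\}.
\]
Each $\varphi_j$ may be multiplied by an arbitrary real number. So L\'evy's
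continuity theorem gives condition (ii), with the Gaussian limits stated in
Theorems~\ref{thm:poiss} and~\ref{thm:eq}. This completes the proof of both
theorems.\qed

\section{Appendix}

Here we justify the passage to $L=\infty$ in Lemma~\ref{lem:char}. For a
locally finite point measure $\mu$ write $P_g(\mu)=\prod_{x\in\mu}(1-g(x))$,
with atoms counted according to multiplicity.

\begin{fact}\label{fact:app}
If $g:\R^d\to\mathbb C$ is an integrable Borel function with $|1-g|\le1$, then
$\E P_g(N^{Poiss}_t)\to\E P_g(N_{eq})$ as $t\to\infty$.
\end{fact}

\begin{proof}
If $g$ is continuous with compact support, then $P_g$ is bounded and vaguely
continuous, and the claim follows from the definition of $N_{eq}$. In general,
cutting off and mollifying $g$ approximates it in $L^1$ by such functions
$\tilde g$. They satisfy $|1-\tilde g|\le1$, because the disc
$\{z:|1-z|\le1\}$ is convex and contains $0$. Consequently
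$|P_g(\mu)-P_{\tilde g}(\mu)|\le\pair{\mu}{|g-\tilde g|}$. For
$\mu=N^{Poiss}_t$ and for $\mu=N_{eq}$ the mean of this bound is at most
$\|g-\tilde g\|_1$, which is arbitrarily small.
\end{proof}

\begin{rem}\label{rem:exist}
The theorems presuppose that $N_{eq}$ exists. For completeness we recall why
this is so for any critical $F$. Let $0\le g<1$ be continuous with compact
support, and put $g_t(x)=1-\E P_g(N^{x,0}_t)$. The branching property, the
inequality $1-\prod(1-y_j)\le\sum y_j$ for $y_j\in[0,1]$, and \eqref{eq:mean}
give $g_{t+s}\le\T_sg_t$. So $\E P_g(N^{Poiss}_t)=e^{-\pair{\lambda}{g_t}}$ is
nondecreasing in $t$, and the Laplace functionals of $N^{Poiss}_t$ converge.
The laws are tight because $\E N^{Poiss}_t=\lambda$, so they converge as well.
\end{rem}

\end{document}
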